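\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\dd}{\mathsf d}
\newcommand{\DD}{\mathsf D}
\newcommand{\rr}{\mathsf r}
\newcommand{\Nark}{\mathsf N}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Unbounded Davenport Excess at Prime Index]{Unbounded Davenport Excess in Prime Index Extensions of Homocyclic Groups}
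\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\DD(G)$ be the Davenport constant of a finite abelian group $G$, and let $\DD^*(G)$ be its classical lower bound. Wang disproved conjectures of Gao--Geroldinger and Narkiewicz--\'Sliwa by showing that the excess $\DD(G)-\DD^*(G)$ is unbounded in each fixed rank $r\ge5$. His groups are extensions of $C_n^r$ by a group $A$ that already has positive excess. We show that, in large fixed rank, this hypothesis can be dropped: every nontrivial $A$ gives unbounded excess, even a group of prime order. This is best possible, since $C_n^r$ itself is known to have no excess for large $n$. In the smallest case we prove that
$$
\DD(C_n^{r-1}\oplus C_{2n})-\DD^*(C_n^{r-1}\oplus C_{2n})\ge\frac{n-8}{3}
$$
for all $r\ge8$ and all odd $n\ge3$. When $A$ is a nontrivial $p$-group, we determine the sets of integers $n$ along which the excess grows linearly in some fixed rank: they are those on which the $p$-adic valuation is bounded. We also construct infinite families of rank $r$ with excess about $r\exp(G)/26$, where the previous construction gave about $r\exp(G)/30$.
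\end{abstract}
\maketitle

\section{Introduction}

The Davenport constant $\DD(G)$ of a finite abelian group $G$ is the least length that forces a sequence over $G$ to contain a nonempty subsequence with sum zero. It is a basic invariant of zero-sum theory and of the theory of non-unique factorizations; see \cite{GG06,GHK06}. If
$$
G=C_{n_1}\oplus\cdots\oplus C_{n_r},\qquad 1<n_1\mid\cdots\mid n_r,
$$
then $\DD(G)\ge\DD^*(G)=1+\sum_{i=1}^r(n_i-1)$. The \emph{Davenport excess}
$$
\delta(G)=\DD(G)-\DD^*(G)
$$
vanishes for $p$-groups and in rank at most two \cite{Olson1,Olson2}, but not in general. Two conjectures predicted that it is always small.

\begin{conjecture}[Gao--Geroldinger, {\cite[Conjecture~3.7]{GG06}}]\label{conj:GG}
If $G$ has rank $r\ge1$, then $\delta(G)\le r-1$.
\end{conjecture}

\begin{conjecture}[Narkiewicz--\'Sliwa, {\cite{NS82}}]\label{conj:NS}
The first Narkiewicz constant of $G$ is $\Nark_1(G)=n_1+\cdots+n_r$.
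\end{conjecture}

Both were disproved by Wang \cite{Wang}. To describe his groups, let $A=C_{a_1}\oplus\cdots\oplus C_{a_s}$ with $1<a_1\mid\cdots\mid a_s$, where $s=0$ is allowed. For $n\ge2$ and $r\ge\max\{s,1\}$, put
\begin{equation}\label{eq:family}
A_{n,r}=C_n^{\,r-s}\oplus C_{na_1}\oplus\cdots\oplus C_{na_s}.
\end{equation}
This group has rank $r$ and contains the homocyclic group $C_n^r$ with quotient $A$. We call $A$ the \emph{seed}. Wang proved that $\delta(A_{n,r})\ge n$ for $A=C_2^4\oplus C_6$ and $r\ge8$, and for $A=C_3^3\oplus C_6$ and $r\ge5$ \cite[Theorems~3.1 and~3.6]{Wang}. His general lifting theorem gives $\delta(A_{n,r})\ge n\,\delta(A)$ in a suitable rank \cite[Theorem~3.3 and Corollary~3.4]{Wang}. It thus magnifies an excess that is already present in the seed.

The trivial seed behaves differently. Girard \cite{Girard} showed that $\DD(C_n^r)\sim rn$ for fixed $r$. Gao, Geroldinger, Wang and Zeng \cite{GGWZ} sharpened this to $\delta(C_n^r)=0$ for all $n$ that are large in terms of $r$, while showing that $\delta(C_n^r)$ can be positive when $r$ is large in terms of $n$.

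Between these results lie the nontrivial seeds without excess. Among them the $p$-groups look the least promising. If $A$ is a $p$-group, then $\delta(A_{n,r})=0$ whenever $n$ is a power of $p$, so no construction valid for all $n$ can succeed. For the seed $C_2$ and odd $n\ge3$, Geroldinger and Schneider \cite{GS92} showed that the excess is at least one from rank four on. Mazur \cite{Mazur} and Liu \cite{Liu} obtained lower bounds for certain groups $C_n^{r-1}\oplus C_{kn}$ that grow with the rank. All of these bounds are compatible with Conjecture~\ref{conj:GG}.

We prove that the seed $C_2$ already produces unbounded excess. By Theorem~\ref{thm:two},
$$
\delta(C_n^{r-1}\oplus C_{2n})\ge\frac{n-8}{3}
\qquad\text{for all $r\ge8$ and all odd $n\ge3$.}
$$
Hence Conjectures~\ref{conj:GG} and~\ref{conj:NS} fail by arbitrarily large amounts, in fixed rank, for groups with a homocyclic subgroup of index two. In Wang's two families the index of $C_n^r$ is $96$ and $162$, and index one is impossible by \cite{GGWZ}.

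We then treat all seeds. Corollary~\ref{cor:seed} shows that
$$
\sup_n\delta(A_{n,r})=\infty\ \text{ for some $r$}
\quad\Longleftrightarrow\quad A\ne\{0\}.
$$
In fact, for nontrivial $A$ and large fixed $r$, the excess exceeds any prescribed multiple of $n$ for all large $n$ coprime to $|A|$. When $A$ is a $p$-group, Theorem~\ref{thm:criterion} shows that divisibility of $n$ by high powers of $p$ is the only obstacle to linear growth. Finally, Proposition~\ref{prop:thirteen} raises the constant in Wang's lower bound of order $r\exp(G)$ from $1/30$ to $1/26$ for large $r$. We do not lower the threshold $r\ge5$ for unboundedness, and ranks three and four remain open.

The constructions rest on one observation. Suppose that $n$ is odd and that $n-1$ copies of $-2e$ are used to cancel a multiple $se$, where $e$ has order $n$ and $0\le s<n$. The number of copies needed is $s/2$ or $(s+n)/2$, and its parity depends on $s$ modulo $4$. A summand $C_2$ can therefore detect residues modulo $4$. The auxiliary summand $\langle e\rangle$ costs nothing, since it carries the $n-1$ terms that $\DD^*$ allots to it.

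Two further ingredients have earlier sources. We combine these parities by means of the weights of the binary Hamming code. Divisibility of code weights also underlies Baayen's example $C_2^4\oplus C_6$ (see \cite{vEB69} and \cite[Lemma~3.2]{Wang}) and the constructions in \cite{Liu,Mazur}. For general primes we use the fact that divisibility by a power $K$ of $p$ is a condition of degree $K-1$ modulo $p$. This is familiar from Olson's theorem \cite{Olson1} and from the work of Barrington, Beigel and Rudich \cite{BBR}.

Section~\ref{sec:notation} fixes notation and states the results that we quote. Section~\ref{sec:construction} contains the two main constructions. Section~\ref{sec:narkiewicz} applies them to the Narkiewicz constant, and Section~\ref{sec:bounds} studies the size of the excess.

\section{Notation and preliminaries}\label{sec:notation}

Let $\NN_0$ be the set of nonnegative integers, and let $[a,b]$ be the set of integers between $a$ and $b$ inclusive. We write $v_p(n)$ for the $p$-adic valuation of $n$. Groups are finite, abelian and written additively.

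A \emph{sequence} $S$ over $G$ is a finite unordered list of elements of $G$. We write it as a product, so that $g^t$ stands for $t$ copies of $g$, and we denote its length by $|S|$. It is \emph{zero-sum free} if no nonempty subsequence has sum zero. The greatest length of a zero-sum free sequence over $G$ is $\dd(G)=\DD(G)-1$. With $\dd^*(G)=\DD^*(G)-1$, we have $\delta(G)=\dd(G)-\dd^*(G)\ge0$.

\begin{lemma}\label{lem:split}
Partition the list of invariant factors of $G$ into sublists, and let $G_1,\ldots,G_t$ be the corresponding direct summands. Then
$$
\delta(G)\ge\delta(G_1)+\cdots+\delta(G_t)\ge\delta(G_1).
$$
\end{lemma}

\begin{proof}
Each sublist is a divisibility chain, so $\dd^*(G)=\sum_j\dd^*(G_j)$. A product of zero-sum free sequences, one over each $G_j$, is zero-sum free. Hence $\dd(G)\ge\sum_j\dd(G_j)$.
\end{proof}

Our lower bounds need nothing more. The following three results are used to show that they are sharp in the senses described above.

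\begin{theorem}[Olson, {\cite{Olson1}}]\label{thm:olson}
If $G$ is a $p$-group, then $\delta(G)=0$.
\end{theorem}

\begin{theorem}[Alon--Dubiner, {\cite{AD95}}]\label{thm:AD}
For each $r\ge1$ there is a positive integer $c_r$ such that, for every $m\ge1$, every sequence over $C_m^r$ of length at least $c_rm$ has a subsequence of length $m$ and sum zero.
\end{theorem}

\begin{theorem}[Gao--Geroldinger--Wang--Zeng, {\cite[Theorem~1.2]{GGWZ}}]\label{thm:GGWZ}
For each $r\ge3$ there is an $N(r)$ such that $\delta(C_n^r)=0$ for all $n>N(r)$.
\end{theorem}

\section{Counterexamples to Conjecture~\ref{conj:GG} at prime index}\label{sec:construction}

We begin with the seed $C_2$, where a short argument works in rank eight. The second subsection handles arbitrary seeds, at the price of a larger rank.

\subsection{An explicit family of index two}

\begin{theorem}\label{thm:two}
Let $r\ge8$, and let $n\ge3$ be odd. Then
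$$
\delta(C_n^{r-1}\oplus C_{2n})\ge\frac{n-8}{3}.
$$
\end{theorem}

The proof depends on the following congruence.

\begin{lemma}\label{lem:triples}
Let $n\ge3$ be odd. Let $\cL$ be a family of three-element subsets of a finite set $\cP$, any two of which have exactly one common element. Let $y_L\in\NN_0$ for $L\in\cL$, let $x_P\in[0,n-1]$ for $P\in\cP$, and put $s_P=\sum_{L\ni P}y_L$. Suppose that
$$
s_P\le n-1\qquad\text{and}\qquad 2x_P\equiv s_P\pmod n
\qquad\text{for every }P\in\cP.
$$
Then $x=\sum_Px_P$ and $y=\sum_Ly_L$ satisfy
$$
2x\equiv
\begin{cases}
3y\pmod4&\text{if $y$ is even,}\\
3y+3n\pmod4&\text{if $y$ is odd.}
\end{cases}
$$
\end{lemma}

\begin{proof}
The integer $2x_P-s_P$ is a multiple of $n$ lying strictly between $-n$ and $2n$. Since $n$ is odd, it equals $0$ when $s_P$ is even and $n$ when $s_P$ is odd. Let $w$ be the number of $P$ for which $s_P$ is odd. Summing over $P$ and using $\sum_Ps_P=3y$, we obtain
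$$
2x=3y+nw.
$$
The intersection property of $\cL$ gives
$$
\sum_Ps_P^2=\sum_{L,L'\in\cL}|L\cap L'|\,y_Ly_{L'}=y^2+2\sum_Ly_L^2.
$$
Modulo $4$, the left side is congruent to $w$ and the right side to $y^2+2y$. Thus $w\equiv0\pmod4$ for even $y$, and $w\equiv3\pmod4$ for odd $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:split}, we may assume that $r=8$. Let $\cP$ and $\cL$ be the sets of points and lines of the Fano plane. There are seven of each, every line has three points, every point lies on three lines, and two distinct lines meet in exactly one point.

We first assign a multiplicity $t_L$ to each line. Write $n-1=3u+\rho$ with $\rho\in[0,2]$. Let $\mathcal E\subseteq\cL$ be empty if $\rho=0$, a single line if $\rho=1$, and the set of four lines avoiding a fixed point if $\rho=2$. In each case, no point lies on more than $\rho$ lines of $\mathcal E$. Put $t_L=u+1$ for $L\in\mathcal E$, and $t_L=u$ otherwise. Then
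\begin{equation}\label{eq:load}
\sum_{L\ni P}t_L\le n-1\qquad\text{for every }P\in\cP.
\end{equation}
For $\rho=0,1,2$, the sum of all $t_L$ equals $(7n-7)/3$, $(7n-11)/3$ and $(7n-9)/3$, respectively. Therefore
\begin{equation}\label{eq:total}
\frac{7n-11}{3}\le\sum_{L\in\cL}t_L<3n.
\end{equation}

Since $n$ is odd, we can write
$$
G=C_n^7\oplus C_{2n}=\bigoplus_{P\in\cP}\langle e_P\rangle\oplus\langle e_0\rangle\oplus\langle f\rangle,
$$
where $e_0$ and all $e_P$ have order $n$, and $f$ has order $2$. Define
$$
h_P=-2e_P+f\quad(P\in\cP),\qquad
g_L=e_0+\sum_{P\in L}e_P\quad(L\in\cL),
$$
and consider the sequence
$$
S=\prod_{P\in\cP}h_P^{\,n-1}\prod_{L\in\cL}g_L^{\,t_L}.
$$

We claim that $S$ is zero-sum free. Let $T=\prod_Ph_P^{x_P}\prod_Lg_L^{y_L}$ have sum zero, where $x_P\in[0,n-1]$ and $y_L\in[0,t_L]$. Define $s_P$, $x$ and $y$ as in Lemma~\ref{lem:triples}. The coefficients of $e_P$, $e_0$ and $f$ give
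\begin{equation}\label{eq:coordinates}
2x_P\equiv s_P\pmod n,\qquad y\equiv0\pmod n,\qquad x\equiv0\pmod2.
\end{equation}
By \eqref{eq:load}, Lemma~\ref{lem:triples} applies, and by \eqref{eq:total} we have $y\in\{0,n,2n\}$. For both $y=n$ and $y=2n$, the lemma yields
$$
2x\equiv6n\equiv2\pmod4,
$$
which contradicts the last congruence in \eqref{eq:coordinates}. So $y=0$. Then every $s_P$ is zero, and the first congruence in \eqref{eq:coordinates} forces $x_P=0$ for all $P$. Hence $T$ is empty, as claimed.

Finally, $\dd^*(G)=7(n-1)+(2n-1)$, and so
\[
\delta(G)\ge|S|-\dd^*(G)\ge\frac{7n-11}{3}-(2n-1)=\frac{n-8}{3}.\qedhere
\]
\end{proof}

\begin{example}\label{ex:31}
For $n=31$, every $t_L$ equals $10$. The sequence $S$ has length $280$, while $\dd^*(C_{31}^7\oplus C_{62})=271$. This group of rank eight thus has excess at least nine, contrary to Conjecture~\ref{conj:GG}.
\end{example}

\subsection{A general construction for arbitrary seeds}

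In the preceding proof, a summand of order $2$ responded to the residue of $y$ modulo $4$. We now let a single extra factor $p$ test whether $y$ is divisible by an arbitrary power of $p$.

\begin{theorem}\label{thm:general}
Let $p$ be a prime, let $k$ be a positive multiple of $p$, and let $K>1$ be a power of $p$. Let $n\ge2$, and put $m=n/p^{v_p(n)}$. Then, for every $r\ge K^{3K}$,
$$
\delta(C_n^{r-1}\oplus C_{kn})>Km-kn-K^3.
$$
\end{theorem}

We need two lemmas, in which $p$ and $K$ are as in the theorem. For an integer $s$, put
$$
\chi(s)=
\begin{cases}
0&\text{if }K\mid s,\\
1&\text{if }K\nmid s.
\end{cases}
$$
The first lemma recovers $\chi(s)$ from two congruences modulo $m$, provided that $s$ is small. The second expresses the value of $\chi$ at a long sum through its values at short sums.

\begin{lemma}\label{lem:pair}
Let $m\ge1$ be coprime to $p$, and let $s\in\NN_0$ satisfy $(K-1)s\le m-1$. Suppose that $z,z'\in[0,m-1]$ and that
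$$
Kz\equiv s\pmod m,\qquad Kz'\equiv(K-1)s\pmod m.
$$
Then $z+z'-s=m\chi(s)$.
\end{lemma}

\begin{proof}
Write $Kz-s=m\gamma$ and $Kz'-(K-1)s=m\gamma'$ with integers $\gamma,\gamma'$. Both left sides lie strictly between $-m$ and $Km$, so $\gamma,\gamma'\in[0,K-1]$. Adding the two equations gives
$$
K(z+z'-s)=m(\gamma+\gamma').
$$
As $K$ and $m$ are coprime, $K$ divides $\gamma+\gamma'$. Thus $\gamma+\gamma'=0$ if $\gamma=0$, and $\gamma+\gamma'=K$ otherwise. Since $m\gamma\equiv-s\pmod K$, we have $\gamma=0$ exactly when $K\mid s$. Hence $\gamma+\gamma'=K\chi(s)$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $N\ge1$, and let $\cI$ be the family of nonempty subsets of $[1,N]$ with at most $K-1$ elements. There are integers $b_I$, for $I\in\cI$, such that
$$
\chi(y_1+\cdots+y_N)\equiv\sum_{I\in\cI}b_I\,\chi\Bigl(\sum_{i\in I}y_i\Bigr)\pmod p
$$
for all $y_1,\ldots,y_N\in\NN_0$.
\end{lemma}

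\begin{proof}
We work in the ring $R=\FF_p[X]/(X^K-1)$, in which $(X-1)^K=0$. Each $X^{y_i}-1$ is divisible by $X-1$, so a product of $K$ or more such factors vanishes. With $s_I=\sum_{i\in I}y_i$, it follows that
\begin{align*}
X^{y_1+\cdots+y_N}=\prod_{i=1}^N\bigl(1+(X^{y_i}-1)\bigr)
&=1+\sum_{J\in\cI}\prod_{i\in J}(X^{y_i}-1)\\
&=1+\sum_{J\in\cI}\sum_{I\subseteq J}(-1)^{|J|-|I|}X^{s_I}.
\end{align*}
Since $\chi$ has period $K$, there is an $\FF_p$-linear map $R\to\FF_p$ that sends $X^s$ to $\chi(s)$ for every $s\in\NN_0$. Apply it to both sides. The term $1$ and the terms with $I=\emptyset$ are sent to zero. This gives the assertion with
\[
b_I=\sum_{J\in\cI,\ J\supseteq I}(-1)^{|J|-|I|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $n=qm$ with $q=p^{v_p(n)}$, and put
$$
N=K(K-1)^2,\qquad u=\left\lfloor\frac{m-1}{(K-1)^2}\right\rfloor.
$$
Then
\begin{equation}\label{eq:Nu}
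Km-K^3<K\bigl(m-(K-1)^2\bigr)\le Nu\le K(m-1).
\end{equation}
Take $\cI$ and the integers $b_I$ from Lemma~\ref{lem:short}. Every member of $\cI$ is the set of entries of some $(K-1)$-tuple over $[1,N]$. Hence $|\cI|\le N^{K-1}\le K^{3K-3}$, and $2|\cI|\le r-1$.

Let $B=C_n^{2|\cI|}\oplus C_{pn}$. By the Chinese remainder theorem,
$$
B=\bigoplus_{I\in\cI}\bigl(\langle e_I\rangle\oplus\langle f_I\rangle\oplus\langle e'_I\rangle\oplus\langle f'_I\rangle\bigr)\oplus\langle e_0\rangle\oplus\langle f_0\rangle,
$$
where $e_I,e'_I,e_0$ have order $m$, the elements $f_I,f'_I$ have order $q$, and $f_0$ has order $pq$. Summands of order one are allowed. For $I\in\cI$ and $i\in[1,N]$, define
\begin{align*}
h_I&=-Ke_I+f_I+b_If_0,\\
h'_I&=-Ke'_I+f'_I+b_If_0,\\
g_i&=e_0+q\sum_{I\in\cI,\ I\ni i}\bigl(e_I+(K-1)e'_I-b_If_0\bigr).
\end{align*}
We claim that
$$
S=\prod_{I\in\cI}h_I^{\,n-1}(h'_I)^{n-1}\prod_{i=1}^Ng_i^{\,u}
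$$
is zero-sum free.

Suppose that
$$
\sum_{I\in\cI}(x_Ih_I+x'_Ih'_I)+\sum_{i=1}^Ny_ig_i=0,
\qquad x_I,x'_I\in[0,n-1],\quad y_i\in[0,u].
$$
Put $s_I=\sum_{i\in I}y_i$ and $y=\sum_{i=1}^Ny_i$. The coefficients of $f_I$ and $f'_I$ show that $x_I=qz_I$ and $x'_I=qz'_I$ with $z_I,z'_I\in[0,m-1]$. Since $q$ is invertible modulo $m$, the coefficients of $e_I$ and $e'_I$ then give
\begin{equation}\label{eq:rows}
Kz_I\equiv s_I\pmod m,\qquad Kz'_I\equiv(K-1)s_I\pmod m.
\end{equation}
Moreover, $(K-1)s_I\le(K-1)^2u\le m-1$. By Lemma~\ref{lem:pair}, the coefficient of $f_0$ is therefore
$$
q\sum_{I\in\cI}b_I(z_I+z'_I-s_I)=qm\sum_{I\in\cI}b_I\chi(s_I).
$$
It is divisible by $pq$, and $p\nmid m$. So Lemma~\ref{lem:short} gives $\chi(y)\equiv0\pmod p$, that is, $K\mid y$. The coefficient of $e_0$ gives $m\mid y$. Thus $Km\mid y$, whereas $0\le y\le Nu<Km$ by \eqref{eq:Nu}. It follows that $y=0$. Now every $s_I$ is zero, and \eqref{eq:rows} forces $z_I=z'_I=0$. This proves the claim.

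Since $p\mid k$, the group $B$ embeds in $G=C_n^{2|\cI|}\oplus C_{kn}$. By \eqref{eq:Nu},
$$
\delta(G)\ge|S|-\dd^*(G)=Nu-(kn-1)>Km-kn-K^3.
$$
As $2|\cI|\le r-1$, Lemma~\ref{lem:split} completes the proof.
\end{proof}

We can now decide for which seeds the family \eqref{eq:family} has unbounded excess.

\begin{corollary}\label{cor:seed}
Let $A$ be a finite abelian group.
\begin{enumerate}
\item Let $p$ be a prime divisor of $|A|$, let $a\in\NN_0$, and let $M>0$. There are $r_1$ and $n_1$ such that
$$
\delta(A_{n,r})>Mn
$$
for all $r\ge r_1$ and all $n\ge n_1$ with $v_p(n)\le a$.
\item There is a rank $r$ with $\sup_n\delta(A_{n,r})=\infty$ if and only if $A$ is nontrivial.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $k=\exp(A)$, which is a multiple of $p$, and let $s$ be the rank of $A$. Choose a power $K$ of $p$ with $K\ge p^a(M+k+1)$. Put $r_1=K^{3K}+s$ and $n_1=K^3$. For $r\ge r_1$, the invariant factors of $A_{n,r}$ include $kn$ and at least $K^{3K}$ copies of $n$. If $n\ge n_1$ and $v_p(n)\le a$, then Lemma~\ref{lem:split} and Theorem~\ref{thm:general} give
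$$
\delta(A_{n,r})>\frac{Kn}{p^a}-kn-K^3\ge(M+1)n-K^3\ge Mn.
$$

(2) If $A$ is nontrivial, apply (1) with $a=0$. If $A$ is trivial, then $A_{n,r}=C_n^r$. Its excess vanishes for all large $n$, by Theorem~\ref{thm:GGWZ} when $r\ge3$ and by \cite{Olson2} when $r\le2$.
\end{proof}

\begin{remark}
The corollary also strengthens the bound $\delta\ge n$ for Wang's own groups. For $n$ not divisible by $6$ and for any $M$, the excess of $C_n^{r-4}\oplus C_{3n}^3\oplus C_{6n}$ is greater than $Mn$ once $r$ and $n$ are large in terms of $M$. The same holds for $C_n^{r-5}\oplus C_{2n}^4\oplus C_{6n}$.
\end{remark}

Both constructions need several invariant factors that are smaller than the exponent. They leave the following questions unanswered.

\begin{problem}
What is the least $r$ for which $\delta(C_n^{r-1}\oplus C_{2n})$ is unbounded in $n$? Is there any $r$ for which $\delta(C_n\oplus C_{2n}^{r-1})$ is unbounded in $n$?
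\end{problem}

\section{Counterexamples to Conjecture~\ref{conj:NS} at prime index}\label{sec:narkiewicz}

Let $G$ be nontrivial. The constant $\Nark_1(G)$ is the greatest length of a zero-sum sequence over $G\setminus\{0\}$ whose terms, regarded as distinguishable, can be partitioned into minimal zero-sum subsequences in only one way. It enters the asymptotic count of algebraic integers with unique factorization; see \cite[Sections~6.2 and~9.3]{GHK06}. A minimal zero-sum sequence of length $\DD(G)$ has this property, so $\Nark_1(G)\ge\DD(G)$. If $G$ has invariant factors $n_1,\ldots,n_r$, it follows that
\begin{equation}\label{eq:nark}
\Nark_1(G)-\sum_{i=1}^rn_i\ge\delta(G)-r+1.
\end{equation}

\begin{corollary}\label{cor:nark}
Let $r\ge8$, and let $n\ge3$ be odd. Then
$$
\Nark_1(C_n^{r-1}\oplus C_{2n})-(r+1)n\ge\frac{n-8}{3}-r+1.
$$
In particular, Conjecture~\ref{conj:NS} fails for this group when $n\ge3r+8$. More generally, for every nontrivial $A$ and every sufficiently large fixed $r$, the difference between $\Nark_1(A_{n,r})$ and its conjectured value is unbounded in $n$.
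\end{corollary}

\begin{proof}
Combine \eqref{eq:nark} with Theorem~\ref{thm:two} and with Corollary~\ref{cor:seed}(1).
\end{proof}

\section{The size of the excess in terms of rank and exponent}\label{sec:bounds}

Wang showed that each rank $r\ge5$ contains infinitely many groups with
$$
\delta(G)\ge\frac{\lfloor r/5\rfloor}{6}\exp(G),
$$
and that $\DD(G)\le\frac{16}{5}r\exp(G)$ for all groups of rank $r$ \cite[Proposition~6.3 and Theorem~6.6]{Wang}. Thus $r\exp(G)$ is the largest possible order of the excess. Lemma~\ref{lem:triples} leads to a larger constant, with groups whose invariant factors differ by a factor of at most two.

\begin{proposition}\label{prop:thirteen}
Let $n\ge3$ be odd. Then
$$
\delta(C_n^{11}\oplus C_{2n}^2)\ge n-3.
$$
Consequently, for $r\ge13$ and $t=\lfloor r/13\rfloor$, the group $G=C_n^{r-2t}\oplus C_{2n}^{2t}$ satisfies
$$
\delta(G)\ge\frac{\lfloor r/13\rfloor}{2}\bigl(\exp(G)-6\bigr).
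$$
\end{proposition}

\begin{proof}
The four lines of the Fano plane that avoid a fixed point cover each of the other six points exactly twice. Let $(\cP_1,\cL_1)$ and $(\cP_2,\cL_2)$ be disjoint copies of this configuration of six points and four lines. Put $\cP=\cP_1\cup\cP_2$ and $\cL=\cL_1\cup\cL_2$. Write
$$
C_n^{11}\oplus C_{2n}^2=\bigoplus_{P\in\cP}\langle e_P\rangle\oplus\langle e_0\rangle\oplus\langle f\rangle\oplus\langle f'\rangle,
$$
where $e_0$ and all $e_P$ have order $n$, and $f,f'$ have order $2$. Define $h_P=-2e_P+f$ and
$$
g_L=
\begin{cases}
e_0+\sum_{P\in L}e_P+f'+f&\text{if }L\in\cL_1,\\
e_0+\sum_{P\in L}e_P+f'&\text{if }L\in\cL_2.
\end{cases}
$$
We show that the sequence
$$
S=\prod_{P\in\cP}h_P^{\,n-1}\prod_{L\in\cL}g_L^{\,(n-1)/2},
$$
of length $16(n-1)$, is zero-sum free.

Consider a subsequence with sum zero that uses $x_P$ copies of $h_P$ and $y_L$ copies of $g_L$. Put
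$$
x=\sum_{P\in\cP}x_P,\qquad s_P=\sum_{L\ni P}y_L,\qquad Y_j=\sum_{L\in\cL_j}y_L\quad(j=1,2).
$$
Then $s_P\le n-1$, and the coefficient of $e_P$ gives $2x_P\equiv s_P\pmod n$. The coefficients of $e_0$ and $f'$ show that $2n$ divides $Y_1+Y_2$. Since $Y_1+Y_2\le4(n-1)$, this sum is $0$ or $2n$.

Suppose that it is $2n$. Then $Y_1$ and $Y_2$ have the same parity. Apply Lemma~\ref{lem:triples} to each of the two configurations and add the results. We obtain $2x\equiv6n\pmod4$ if $Y_1$ is even, and $2x\equiv12n\pmod4$ if $Y_1$ is odd. In both cases $x+Y_1$ is odd. This is impossible, because $x+Y_1$ is the coefficient of $f$. Hence $Y_1=Y_2=0$, and then $x_P=0$ for all $P$. So $S$ is zero-sum free.

As $\dd^*(C_n^{11}\oplus C_{2n}^2)=15n-13$, the first assertion follows. For the second, the invariant factors of $G$ include $t$ disjoint copies of those of $C_n^{11}\oplus C_{2n}^2$. Lemma~\ref{lem:split} gives $\delta(G)\ge t(n-3)$, and $\exp(G)=2n$.
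\end{proof}

\begin{remark}
The coefficient $\lfloor r/13\rfloor/2$ is greater than $\lfloor r/5\rfloor/6$ for $r=13$, for $r=14$, and for every $r>90$. As $r\to\infty$, the two coefficients are asymptotic to $r/26$ and $r/30$. We do not claim that $1/26$ is optimal.
\end{remark}

We conclude with the dependence on $n$ when the seed is a $p$-group. The upper bound below comes from the standard inductive method, used as in \cite{Girard}. It shows that the restriction on $v_p(n)$ in Corollary~\ref{cor:seed} cannot be removed for such seeds.

\begin{theorem}\label{thm:criterion}
Let $A$ be a nontrivial finite abelian $p$-group of rank $s$.
\begin{enumerate}
\item For all $r\ge s$ and $n\ge2$, we have $\delta(A_{n,r})<c_r\,n/p^{v_p(n)}$, where $c_r$ is the constant in Theorem~\ref{thm:AD}.
\item Let $\cN$ be an infinite set of integers greater than one. There is a rank $r$ with
$$
\liminf_{n\in\cN,\ n\to\infty}\frac{\delta(A_{n,r})}{n}>0
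$$
if and only if $v_p$ is bounded on $\cN$. In that case, this lower limit tends to infinity with $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $n=qm$ with $q=p^{v_p(n)}$. Let $a_1,\ldots,a_r$ be the invariant factors of $A$, preceded by $r-s$ ones. Then $A_{n,r}=H\oplus C_m^r$, where $H=\bigoplus_{i=1}^rC_{qa_i}$ is a $p$-group. By Theorem~\ref{thm:olson},
$$
m\,\dd(H)=\sum_{i=1}^r(na_i-m)\le\dd^*(A_{n,r}).
$$
Take any sequence over $A_{n,r}$ of length $m\,\dd(H)+c_rm$. Applying Theorem~\ref{thm:AD} repeatedly to its image in $C_m^r$, we extract $\dd(H)+1$ disjoint subsequences of length $m$ whose sums lie in $H$. Some nonempty collection of these sums adds up to zero. Hence $\DD(A_{n,r})\le\dd^*(A_{n,r})+c_rm$, which proves (1).

(2) If $v_p$ is unbounded on $\cN$, then (1) shows that the lower limit is zero for every $r$. If $v_p(n)\le a$ for all $n\in\cN$, then Corollary~\ref{cor:seed}(1) shows that the lower limit is at least any given $M$ for all sufficiently large $r$.
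\end{proof}

\begin{remark}
Fix $r\ge8$. Theorems~\ref{thm:two} and~\ref{thm:criterion} give
$$
\frac{n-8}{3}\le\delta(C_n^{r-1}\oplus C_{2n})<c_rn
\qquad\text{for odd }n\ge3,
$$
so the excess has exact order $n$ along the odd integers. The ratio $\DD(C_n^{r-1}\oplus C_{2n})/n$ has lower limit at least $r+4/3$ along the odd integers, and it tends to $r+1$ along the powers of two. It therefore has no limit as $n\to\infty$. Thus Girard's asymptotic formula for $\DD(C_n^r)$ has no analogue at index two in these ranks.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD95}
N. Alon and M. Dubiner, \emph{A lattice point problem and additive number theory}, Combinatorica \textbf{15} (1995), 301--309.

\bibitem{BBR}
D. A. M. Barrington, R. Beigel and S. Rudich, \emph{Representing Boolean functions as polynomials modulo composite numbers}, Comput. Complexity \textbf{4} (1994), 367--382.

\bibitem{vEB69}
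P. van Emde Boas, \emph{A combinatorial problem on finite abelian groups II}, Report ZW-1969-007, Mathematisch Centrum, Amsterdam, 1969.

\bibitem{GG06}
W. Gao and A. Geroldinger, \emph{Zero-sum problems in finite abelian groups: a survey}, Expo. Math. \textbf{24} (2006), 337--369.

\bibitem{GGWZ}
W. Gao, A. Geroldinger, G. Wang and X. Zeng, \emph{A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant}, arXiv:2611.24775, 2026.

\bibitem{GHK06}
A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations: Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, Boca Raton, 2006.

\bibitem{GS92}
A. Geroldinger and R. Schneider, \emph{On Davenport's constant}, J. Combin. Theory Ser. A \textbf{61} (1992), 147--152.

\bibitem{Girard}
B. Girard, \emph{An asymptotically tight bound for the Davenport constant}, J. \'Ec. polytech. Math. \textbf{5} (2018), 605--611.

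\bibitem{Liu}
C. Liu, \emph{On the lower bounds of Davenport constant}, J. Combin. Theory Ser. A \textbf{171} (2020), 105162.

\bibitem{Mazur}
M. Mazur, \emph{A note on the growth of Davenport's constant}, Manuscripta Math. \textbf{74} (1992), 229--235.

\bibitem{NS82}
W. Narkiewicz and J. \'Sliwa, \emph{Finite abelian groups and factorization problems II}, Colloq. Math. \textbf{46} (1982), 115--122.

\bibitem{Olson1}
J. E. Olson, \emph{A combinatorial problem on finite abelian groups I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{Olson2}
J. E. Olson, \emph{A combinatorial problem on finite abelian groups II}, J. Number Theory \textbf{1} (1969), 195--199.

\bibitem{Wang}
G. Wang, \emph{Disproving conjectures on the Davenport and Narkiewicz constants}, arXiv:2609.29878, 2026.

\end{thebibliography}

\end{document}
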